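\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Cor}[subsection]{Corollary}
\newtheorem{Prop}[subsection]{Proposition}
\newtheorem{Lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}

\renewcommand{\phi}{\varphi}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{Polyhedral compactifications via the logarithmic barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the horofunction compactification of a finite dimensional
real vector space with an asymmetric polyhedral norm is homeomorphic, as a stratified
space, to the dual unit ball. One explicit formula assigns a horofunction to every
point of the dual ball. The classification of the horofunctions and the closure
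relations between the strata are consequences of this formula.
\end{abstract}

\maketitle

\section{Introduction}

We give an elementary proof of the theorem of Ji--Schilling \cite{JS} and
Ciobotaru--Kramer--Schwer \cite{CKS} on the shape of polyhedral compactifications.
Let $\nu$ be an asymmetric norm on a finite dimensional real vector space $V$, and
suppose that its unit ball $B$ is a polyhedron. Following Gromov \cite{Gromov}, one
represents a point $p\in V$ by the function
\[
h_p(u)=\nu(p-u)-\nu(p).
\]
The closure $\widehat V$ of the set of these functions, under uniform convergence on
bounded sets, is the horofunction compactification of $V$. The theorem identifies
$\widehat V$ with the dual polyhedron $B^\vee$.

The proofs in \cite{JS,CKS} first find all limits of the functions $h_p$, then
describe the topology on the set of these limits, and finally map this set to
$B^\vee$ by a moment map. We go in the opposite direction and write down a
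continuous map $\Psi$ from $B^\vee$ to a space of functions on $V$. It sends the
interior of $B^\vee$ onto $\{h_p\mid p\in V\}$. Since $B^\vee$ is compact, the image
of $\Psi$ has to be $\widehat V$. So there is no need to know the horofunctions in
advance, and no divergent sequence has to be examined.

The construction is already visible for $V=\RR$ and $B=B^\vee=[-1,1]$. Consider
\[
u\longmapsto\max\Bigl\{-u-\frac{2}{1+\eta},\ u-\frac{2}{1-\eta}\Bigr\},
\qquad \eta\in[-1,1].
\]
For $|\eta|<1$ this is $|p-u|$ plus a constant, with $p=2\eta/(1-\eta^2)$. At
$\eta=\pm1$ one of the two terms becomes $-\infty$ and drops out, and we are left
with the horofunction $\mp u$, again up to a constant. In general there is one term
for each vertex of $B^\vee$, and the terms which survive at $\eta$ belong to the
vertices of the smallest face containing $\eta$. This leads to the following result.

\medskip
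\noindent\textbf{Theorem.}
{\em Let $\nu$ be an asymmetric polyhedral norm on a finite dimensional real vector
space $V$, with unit ball $B$. Then $\widehat V$ is stratified by the orbits of the
translation group $V$, with one stratum $S_F$ for each nonempty face $F$ of $B^\vee$.
Each stratum is homeomorphic to a vector space, and $S_G$ lies in the closure of $S_F$
if and only if $G\subseteq F$. There is a homeomorphism
$\Psi:B^\vee\longrightarrow\widehat V$ which carries the relative interior of $F$ onto
$S_F$, for every $F$.}
\medskip

In Section~\ref{sec:norms} we fix the notation and introduce the sets $S_F$. In
Section~\ref{sec:barrier} we put coordinates on each open face of $B^\vee$ by
maximizing a concave function. In Section~\ref{sec:main} we define $\Psi$ and prove
the theorem, in the more precise form of Theorem~\ref{Main}. We use only calculus,
compactness and the basic facts about polyhedra listed in Section~\ref{sec:norms}.

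We close with some remarks on earlier work. Horofunctions of polyhedral norms were
described by Karlsson, Metz and Noskov \cite{KMN} and by Walsh \cite{Walsh}.
Kapovich and Leeb \cite{KL} asked whether $\widehat V$, with its stratification, is
homeomorphic to $B^\vee$. The answer of Ji and Schilling \cite{JS} rests on Walsh's
theorem, a convergence criterion for sequences, and the moment map from toric
geometry \cite[4.2]{Fulton}. The proof in \cite{CKS} uses ultrapowers to classify the
horofunctions and to find a basis of the topology. It then treats the moment map by
explicit estimates and a degree argument. For rational $B$, the space $\widehat V$ is
the nonnegative part of a toric variety \cite{JStoric}, and Roth \cite{Roth} shows by
barycentric subdivision that such spaces are regular cell complexes.

Two of our ingredients are borrowed from other fields. Lemma~\ref{Barrier} is a
standard fact in linear programming: it describes the Legendre transform coordinates
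of Bayer and Lagarias \cite{BL}. The idea of parametrizing the nonnegative part of a
toric variety by its polytope, using the facet equations, is due to Krasauskas
\cite{Krasauskas}; see \cite{CGS} for irrational polytopes. In the notation
introduced below, his toric B\'ezier functions are
$\prod_i\ell_i(\eta)^{\ell_i(\xi)}$, and our functions $\exp(-g_\xi(\eta))$ arise from
them if $\ell_i(\eta)$ is replaced by $\exp(-1/\ell_i(\eta))$. What we add is the
observation that with this choice the barrier coordinates of all faces fit together
into one continuous family of horofunctions, and that this alone proves the theorem.

\section{Polyhedral norms and dual faces}\label{sec:norms}

Throughout, $B\subseteq V$ is a compact convex polyhedron with $0$ in its interior,
and $\nu(v)=\inf\{\lambda\geq0\mid v\in\lambda B\}$. We assume neither symmetry nor
rationality. Let $v_1,\ldots,v_n$ be the vertices of $B$. They span $V$. On the dual
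space $V^\vee$ we consider the affine functions
\[
\ell_i(\xi)=1-\xi(v_i),\qquad i=1,\ldots,n.
\]
The dual unit ball is
\[
B^\vee=\{\xi\in V^\vee\mid \ell_i(\xi)\geq0\text{ for all }i\}.
\]
By a \emph{face} we mean a nonempty face of $B^\vee$, possibly $B^\vee$ itself. The
vertex sets of the proper faces correspond to the \emph{dual faces} of $B$ in the
terminology of \cite{CKS}. For a face $F$, let $U_F$ denote its relative interior and
put
\[
J_F=\{i\mid \ell_i\text{ does not vanish identically on }F\}.
\]
We need the following textbook facts, see \cite[Lectures 1 and 2]{Ziegler}.
\begin{enumerate}[(P1)]
\item The set $B^\vee$ is a compact convex polyhedron with $0$ in its interior, and
$\nu(v)=\max\{\xi(v)\mid\xi\in B^\vee\}$. We write $E$ for its set of vertices.
\item The sets $U_F$ partition $B^\vee$. The closure of $U_F$ is $F$. The face $F$ is
the convex hull of $E\cap F$, and it is the union of the $U_G$ with $G\subseteq F$.
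\item For every face $F$ we have
\begin{align*}
F&=\{\xi\in B^\vee\mid\ell_i(\xi)=0\text{ for all }i\notin J_F\},\\
U_F&=\{\xi\in F\mid\ell_i(\xi)>0\text{ for all }i\in J_F\}.
\end{align*}
\end{enumerate}

Let $I(V)$ be the space of continuous real functions on $V$ that vanish at $0$, with
the topology of uniform convergence on bounded sets. This is a Hausdorff space, and
$\widehat V$ is by definition the closure of $\{h_p\mid p\in V\}$ in $I(V)$. A vector
$w\in V$ acts on $I(V)$ by $(\tau_w\phi)(u)=\phi(u-w)-\phi(-w)$.

\begin{Def}
For a face $F$ and $p,u\in V$ we put
\[
\nu_F(u)=\max_{\xi\in F}\xi(u)=\max_{\xi\in E\cap F}\xi(u)
\quad\text{ and }\quad
h_{F,p}(u)=\nu_F(p-u)-\nu_F(p).
\]
We also put
\[
S_F=\{h_{F,p}\mid p\in V\},\qquad
H_F=\{v\in V\mid\xi(v)=\xi'(v)\text{ for all }\xi,\xi'\in F\}.
\]
\end{Def}

Since $\tau_wh_{F,p}=h_{F,p+w}$, the set $S_F$ is a $V$-orbit in $I(V)$. For
$F=B^\vee$ we have $h_{F,p}=h_p$ and $H_F=\{0\}$, by (P1). At this point we do not
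claim that the other orbits $S_F$ lie in $\widehat V$.

\begin{Lem}\label{Orbits}
The sets $S_F$ are pairwise disjoint. For each face $F$, the map
\[
\sigma_F:V/H_F\longrightarrow S_F,\qquad p+H_F\longmapsto h_{F,p},
\]
is a well-defined continuous bijection.
\end{Lem}
\begin{proof}
The function $\nu_F$ is Lipschitz, so $h_{F,p}$ depends continuously on $p$. Adding an
element of $H_F$ to $p$ changes $\nu_F(p-u)$ and $\nu_F(p)$ by the same constant.
Hence $\sigma_F$ is well-defined, continuous and surjective.

Suppose that $h_{F,p}=h_{G,q}$. Since
$\nu_F(u)=\lim_{t\to\infty}\frac1t\,h_{F,p}(-tu)$, we have $\nu_F=\nu_G$. Distinct
compact convex sets have distinct support functions, whence $F=G$. Evaluating
$h_{F,p}=h_{F,q}$ at $q$ and at $p$, we obtain
\[
\nu_F(p-q)=\nu_F(p)-\nu_F(q)=-\nu_F(q-p).
\]
The left-hand side is the maximum of $\xi(p-q)$ for $\xi\in F$, and the right-hand
side is the minimum. Thus $p-q\in H_F$.
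\end{proof}

\section{The logarithmic barrier}\label{sec:barrier}

For a face $F$ and $\eta\in U_F$ we put
\[
p_F(\eta)=\sum_{i\in J_F}\frac{v_i}{\ell_i(\eta)}\in V.
\]
The denominators are positive by (P3). This vector represents the derivative of the
logarithmic barrier $-\sum_{i\in J_F}\log\ell_i$ at $\eta$.

\begin{Lem}\label{Barrier}
The map
\[
\pi_F:U_F\longrightarrow V/H_F,\qquad\eta\longmapsto p_F(\eta)+H_F,
\]
is a continuous bijection.
\end{Lem}
\begin{proof}
Continuity is clear. We fix $p\in V$ and consider the function
\[
b(\eta)=\eta(p)+\sum_{i\in J_F}\log\ell_i(\eta)
\]
on $U_F$, which is convex and open in the affine span of $F$. All summands are bounded
above, and by (P3) one of them tends to $-\infty$ as $\eta$ approaches a point of
$F\setminus U_F$. Since $F$ is compact, $b$ attains a maximum on $U_F$. Any two
distinct points of $F$ are separated by some $\ell_i$, because the $v_i$ span $V$, and
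such an index $i$ lies in $J_F$. Hence $b$ is strictly concave. It follows that $b$ has
exactly one critical point in $U_F$.

For $\xi,\xi'\in F$, the derivative of $b$ at $\eta$ in the direction $\zeta=\xi-\xi'$
is
\[
\zeta(p)-\sum_{i\in J_F}\frac{\zeta(v_i)}{\ell_i(\eta)}=\zeta(p-p_F(\eta)).
\]
These directions span the tangent space of $U_F$. So $\eta$ is critical if and only if
$p-p_F(\eta)\in H_F$. Therefore $p+H_F$ has exactly one preimage under $\pi_F$.
\end{proof}

\section{Horofunctions via the dual polyhedron}\label{sec:main}

We now combine the maps $\sigma_F\circ\pi_F$ into a single formula, in which the face
$F$ does not appear.

\begin{Def}
For $\xi\in E$, $\eta\in B^\vee$ and $u\in V$ we put
\[
g_\xi(\eta)=\sum_{i:\ \ell_i(\xi)>0}\frac{\ell_i(\xi)}{\ell_i(\eta)}\in[0,\infty]
\quad\text{ and }\quad
f(\eta,u)=\max_{\xi\in E}\bigl(-\xi(u)-g_\xi(\eta)\bigr),
\]
where $a/0=\infty$ for $a>0$.
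\end{Def}

\begin{Prop}\label{Formula}
The function $f$ is real valued, and
\[
\Psi:B^\vee\longrightarrow I(V),\qquad\Psi(\eta)(u)=f(\eta,u)-f(\eta,0),
\]
is a continuous map. On $U_F$ it agrees with $\sigma_F\circ\pi_F$.
\end{Prop}
\begin{proof}
Let $\eta\in U_F$ and $\xi\in E$. We apply (P3). If $\xi\notin F$, then
$\ell_i(\xi)>0$ for some $i\notin J_F$. For this index $\ell_i(\eta)=0$, and thus
$g_\xi(\eta)=\infty$. If $\xi\in F$, then $\ell_i(\xi)=0$ for all $i\notin J_F$, and
thus
\begin{equation}\label{Key}
g_\xi(\eta)=\sum_{i\in J_F}\frac{1-\xi(v_i)}{\ell_i(\eta)}=c-\xi(p_F(\eta)),
\qquad\text{where }c=\sum_{i\in J_F}\frac1{\ell_i(\eta)}.
\end{equation}
The real number $c$ does not depend on $\xi$. Therefore
\[
f(\eta,u)=\max_{\xi\in E\cap F}\xi(p_F(\eta)-u)-c=\nu_F(p_F(\eta)-u)-c.
\]
This shows that $f$ is real valued and that
$\Psi(\eta)=h_{F,p_F(\eta)}=\sigma_F(\pi_F(\eta))$.

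In the sum defining $g_\xi$, neither the index set nor the positive numerators depend
on $\eta$. Hence $g_\xi:B^\vee\longrightarrow[0,\infty]$ is continuous. So $f$ is a
maximum of finitely many continuous maps $B^\vee\times V\longrightarrow[-\infty,\infty)$,
and is itself continuous. Being real valued, it is uniformly continuous on
$B^\vee\times Q$ for every compact set $Q\subseteq V$. Thus $\Psi$ is continuous.
\end{proof}

The following contains the theorem stated in the introduction.

\begin{Thm}\label{Main}
The map $\Psi$ is a homeomorphism from $B^\vee$ onto $\widehat V$, and $\Psi(U_F)=S_F$
for every face $F$. Moreover, the following hold.
\begin{enumerate}[\rm(i)]
\item The space $\widehat V$ is the disjoint union of the locally closed $V$-orbits
$S_F$. In particular, its elements are precisely the functions
$u\longmapsto\nu_F(p-u)-\nu_F(p)$, where $F$ is a face and $p\in V$.
\item Each $\sigma_F:V/H_F\longrightarrow S_F$ is a $V$-equivariant homeomorphism. In
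particular, $p\longmapsto h_p$ embeds $V$ as an open dense subset of $\widehat V$.
\item The closure of $S_F$ is the union of the $S_G$ with $G\subseteq F$. Hence the
strata, ordered by the closure relation, form a poset isomorphic to the poset of faces
of $B^\vee$.
\end{enumerate}
\end{Thm}
\begin{proof}
By Proposition~\ref{Formula} and Lemmas~\ref{Orbits} and~\ref{Barrier}, the continuous
map $\Psi$ sends each $U_F$ bijectively onto $S_F$. The $U_F$ partition $B^\vee$ and
the $S_F$ are pairwise disjoint, so $\Psi$ is injective. Since $B^\vee$ is compact and
$I(V)$ is Hausdorff, $\Psi$ is a homeomorphism onto a closed subset of $I(V)$.
Consequently, closures in $I(V)$ are given by
\[
\overline{S_F}=\Psi\bigl(\overline{U_F}\bigr)=\Psi(F)=\bigcup_{G\subseteq F}S_G.
\]
For $F=B^\vee$ we have $S_F=\{h_p\mid p\in V\}$, and this equation says that
$\widehat V=\Psi(B^\vee)$. This proves the first claim, as well as (i) and (iii).
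Finally, the continuous equivariant bijection $\sigma_F$ has the continuous inverse
$\pi_F\circ\Psi^{-1}|S_F$, and $U_{B^\vee}$ is open and dense in $B^\vee$. This
proves (ii).
\end{proof}

A description of convergence in $\widehat V$, which is a step on the way to the
theorem in \cite{JS,CKS}, can now be read off afterwards. For $\xi\in E$ we define
$e_\xi:\widehat V\longrightarrow[0,\infty]$ by
\[
e_\xi(h_{F,p})=
\begin{cases}
\nu_F(p)-\xi(p)&\text{if }\xi\in F,\\
\infty&\text{otherwise.}
\end{cases}
\]
This is well-defined by Lemma~\ref{Orbits}.

\begin{Cor}
The map $(e_\xi)_{\xi\in E}:\widehat V\longrightarrow[0,\infty]^E$ is a topological
embedding. In particular, a sequence $(h_{p_j})$ converges to $h_{F,p}$ if and only if
$\nu(p_j)-\xi(p_j)$ tends to $\nu_F(p)-\xi(p)$ for every vertex $\xi\in F$, and to
$\infty$ for every other vertex $\xi$ of $B^\vee$.
\end{Cor}
\begin{proof}
By Equation~(\ref{Key}) and the case $\xi\notin F$ preceding it, we have
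$e_\xi\circ\Psi=g_\xi-\min_{\xi'\in E}g_{\xi'}$, where the minimum is finite
everywhere. Hence each $e_\xi$ is continuous. The map is injective, because
$\phi(u)=\max_{\xi\in E}(-\xi(u)-e_\xi(\phi))$ holds for all $\phi\in\widehat V$. Since
$\widehat V$ is compact, it is an embedding.
\end{proof}

\end{document}
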